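# A short proof of Tholozan's completeness theorems for Kleinian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tholozan proved that a compact Kleinian manifold is complete if it is modelled on flat Hermite–Lorentz space, on flat holomorphic Riemannian 3-space, or on a semisimple Lie group of real rank one. We give a short proof of all three theorems. In the group case, a centroid construction produces a bijection that commutes with the holonomy and multiplies volume by a constant greater than 1. This replaces the dynamical and algebraic case analysis of the original proof. Only textbook facts are assumed.

## 1. Introduction

Let $(G,X)$ be one of the following geometries.

* **(a)** $X=\mathbb C^n$ and $G=\mathrm U(n-1,1)\ltimes\mathbb C^n$.
* **(b)** $X=\mathbb C^3$ and $G=\mathrm{SO}(3,\mathbb C)\ltimes\mathbb C^3$.
* **(c)** $X=L$ is a connected semisimple Lie group of real rank one, and $G$ is the group of maps $g\mapsto\alpha g\beta^{-1}$ with $\alpha,\beta\in L$. Compact factors and infinite centre are allowed.

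**Theorem** (Tholozan [T, Théorèmes 1, 2, 3]). *If a subgroup $\Gamma\subset G$ preserves a nonempty open set $U\subset X$ and acts on it properly discontinuously and cocompactly, then $U=X$. In particular, every compact Kleinian $(G,X)$-manifold is complete.*

A $(G,X)$-manifold is *Kleinian* if its developing map is a covering onto its image $U$ and its holonomy group acts freely and properly discontinuously on $U$. It is *complete* if the developing map is a covering of $X$, hence a diffeomorphism when $X$ is simply connected. So the second assertion follows from the first. We will not need freeness.

### Previous work

Carrière [C] and Klingler [Kl] proved completeness of compact Lorentzian manifolds of constant curvature, without a Kleinian hypothesis.

Tholozan's proof of the Theorem has two steps. The first, inspired by [C], shows that $\partial U$ is a disjoint union of complex hyperplanes or of cosets of parabolic subgroups. The second excludes such domains. In case (c) it uses four separate arguments:

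1. a divergence computation, for the complement of a single coset;
2. north–south dynamics, to obtain otherwise a proper action on an open subset of the sphere at infinity;
3. a commutator argument contradicting discreteness, if one projection of $\Gamma$ is non-abelian;
4. a Zariski closure argument, if that projection is abelian.

That proof uses connectedness of parabolic subgroups, and relies on Klingler's theorem for $\mathfrak{sl}_2(\mathbb R)$. In cases (a) and (b), the second step distinguishes discrete from non-discrete subgroups of $\mathrm{Aff}(\mathbb C)$, goes through the orbits of all one-parameter subgroups, and invokes a theorem of Goldman and Hirsch [GH].

Diaf, Galiay and Hanounah recently proved the analogous statement for flat signature $(2,2)$ [DGH1], and for affine actions with linear part in any faithful representation of a connected rank-one semisimple group [DGH2]. The latter proof keeps Tholozan's first step. It concludes with a theorem of Milnor on amenable groups, syndetic hulls, Poincaré recurrence and a cohomological completeness criterion. It does not treat (c), for which I know of no proof other than Tholozan's.

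### What is new

The contribution is a simpler proof. We keep Tholozan's first step and prove it once for all three geometries (Lemma 1). We replace the second step.

* In case (c), one explicit volume-expanding map (Proposition 2) replaces all four arguments above. For a single boundary coset it is, up to normalisation, the time-one map of the vector field in [T, Théorème 5]. The new idea is that a centroid defines such a map for an arbitrary family of parallel boundary cosets. No analysis of the dynamics or algebraic structure of $\Gamma$ is then needed.
* In cases (a) and (b), a single contraction yields an invariant affine subspace, with no classification of subgroups. We finish with the Stokes argument of Goldman and Hirsch, which we include.
* The case of an $\mathfrak{sl}_2(\mathbb R)$ factor is settled directly in Section 5, without Klingler's theorem.

## 2. Walls

From now on, suppose for a contradiction that $U\ne X$. Then $\partial U\neq\emptyset$. Fix a compact set $F\subset U$ with $\Gamma F=U$, and a nonnegative function $\chi\in C_c^\infty(U)$ with
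$$\sum_{\gamma\in\Gamma}\chi\circ\gamma=1\quad\text{on }U. \tag{1}$$
To obtain $\chi$, divide a bump function that is positive on $F$ by the sum of its translates.

### Standard facts in rank one

We use the following structure theory [Kn, Chapters VI–VII]. Let $\mathfrak l$ be the Lie algebra of $L$, and let $K$ be a maximal compact subgroup of $\mathrm{Ad}(L)$. Give $\mathfrak l$ the $K$-invariant inner product defined by the Cartan involution. Let $a$ span a Cartan subspace, so that $\mathrm{ad}\,a$ is nonzero, symmetric and traceless. Let $\mathfrak p_+$ and $\mathfrak p_-$ be the sums of its eigenspaces with eigenvalues $\geq0$ and $\leq0$ respectively.

* **(R1)** Every element of $\mathrm{Ad}(L)$ has the form $k\,e^{t\,\mathrm{ad}\,a}k'$ with $k,k'\in K$ and $t\ge0$ (Cartan decomposition).
* **(R2)** The set $B$ of conjugates of the subalgebra $\mathfrak p_+$ is a sphere of positive dimension, and it contains $\mathfrak p_-$. It is a circle only if $\mathfrak l$ is the sum of $\mathfrak{sl}_2(\mathbb R)$ and a compact ideal. We write $\mathfrak p_\xi$ for a point $\xi\in B$ viewed as a subalgebra. This is the Lie algebra of the stabiliser $P_\xi\subset L$ of $\xi$.
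* **(R3)** $L$ acts transitively on ordered pairs of distinct points of $B$ (Bruhat decomposition). The stabiliser of $(\mathfrak p_+,\mathfrak p_-)$ fixes $a$.

Haar measure on $L$ is bi-invariant, hence $\Gamma$-invariant.

### The boundary is a union of walls

In all three cases $X$ is a Lie group, with $\mathbb C^n$ regarded as an additive group. Let $\mathfrak x$ be its Lie algebra. Each $\gamma\in G$ has a linear part $\gamma_*\in\mathrm{GL}(\mathfrak x)$ satisfying
$$\gamma(\exp(v)x)=\exp(\gamma_*v)\,\gamma(x).$$
In case (c), $\gamma_*=\mathrm{Ad}\,\alpha$.

Let $\mathcal W$ be the set of complex linear hyperplanes in cases (a) and (b), and let $\mathcal W=B$ in case (c). This is a compact family of subalgebras of $\mathfrak x$ with two properties.

* **(W1)** Distinct $\mathfrak w,\mathfrak w'\in\mathcal W$ satisfy $\mathfrak w+\mathfrak w'=\mathfrak x$.
* **(W2)** For every $\gamma\in G$ there is $\mathfrak w\in\mathcal W$ with $\|\gamma_*^{-1}v\|\le\|v\|$ for all $v\in\mathfrak w$.

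Property (W1) is clear for hyperplanes and follows from (R3) in case (c). For (W2), put $A=\gamma_*^{-1}$ and use the standard norm on $\mathbb C^n$.

* In (a), $A$ preserves $q(v)=\|v\|^2-2|v_n|^2$. On the hyperplane $(Av)_n=0$ we have $\|Av\|^2=q(Av)=q(v)\le\|v\|^2$.
* In (b), $A^{-1}=A^{\mathsf T}$ has the same singular values as $A$, so these are $s\geq1\geq s^{-1}$. Take the span of the last two singular vectors.
* In (c), write $\gamma_*$ as in (R1) and take $\mathfrak w=k\mathfrak p_+$.

A *wall* is a coset $Wx$, where $W$ is a connected subgroup whose Lie algebra belongs to $\mathcal W$. A *boundary wall* is a wall contained in $\partial U$. The group $\Gamma$ permutes the boundary walls.

The next lemma is Tholozan's. An axiomatic version for vector spaces appears in [DGH2].

**Lemma 1.** *Every point of $\partial U$ lies on exactly one boundary wall.*

*Proof.* Choose $\varepsilon>0$ such that $\exp$ is an embedding on the $\varepsilon$-ball and the compact set $F'=\{\exp(v)x:\|v\|\le\varepsilon,\ x\in F\}$ lies in $U$. For $\mathfrak w\in\mathcal W$, consider the disc
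$$D(\mathfrak w,y)=\{\exp(v)y: v\in\mathfrak w,\ \|v\|<\varepsilon\}.$$
It is an open subset of the wall through $y$ with direction $\mathfrak w$.

Let $y\in\partial U$. Choose $y_j=\gamma_jx_j\to y$ with $\gamma_j\in\Gamma$ and $x_j\in F$. By (W2) there are $\mathfrak w_j\in\mathcal W$ with
$$D(\mathfrak w_j,y_j)\subset\gamma_jF'\subset U.$$
Pass to a subsequence along which $\mathfrak w_j$ converges, and call the limit $\mathfrak w_y$. Since $y\notin U$, no element of $\Gamma$ occurs infinitely often among the $\gamma_j$. By properness, $\gamma_jF'$ eventually misses each compact subset of $U$. Hence the limit disc $D(\mathfrak w_y,y)$ lies in $\partial U$.

Moreover, *any disc through $y$, however small, that lies in $\partial U$ and has direction $\mathfrak w\in\mathcal W$ satisfies $\mathfrak w=\mathfrak w_y$.* Otherwise it would be transverse to $D(\mathfrak w_y,y)$ at $y$, by (W1). Transverse intersections persist under $C^1$-small perturbations, so it would meet $D(\mathfrak w_j,y_j)\subset U$ for large $j$.

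This proves uniqueness. Applied at a point $z\in D(\mathfrak w_y,y)$, it also gives $\mathfrak w_z=\mathfrak w_y$, so $D(\mathfrak w_y,z)\subset\partial U$. A connected group is generated by any neighbourhood of the identity. Iterating therefore puts the whole wall through $y$ with direction $\mathfrak w_y$ in $\partial U$. ∎

## 3. Rank-one groups

In case (c), a wall has the form $P_\eta^\circ\, y=yP_\xi^\circ$, where $y\xi=\eta$ and $^\circ$ denotes the identity component. It is a connected component of
$$W(\xi,\eta)=\{g\in L: g\xi=\eta\}.$$
Call $\xi$ its *source* and $\eta$ its *target*. The map $g\mapsto\alpha g\beta^{-1}$ changes these to $\beta\xi$ and $\alpha\eta$. Inversion $g\mapsto g^{-1}$ normalises $G$ and exchanges sources with targets.

**Proposition 2.** *Suppose all boundary walls have the same source $\xi$. Let $\Lambda\subset B$ be the closure of the set of their targets. Then $U\xi\subset\Lambda$.*

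*Proof.* We show that the open set
$$V=\{g\in U: g\xi\notin\Lambda\}$$
has measure zero, and so is empty.

Every element $g\mapsto\alpha g\beta^{-1}$ of $\Gamma$ permutes the boundary walls, so $\beta\xi=\xi$ and $\alpha\Lambda=\Lambda$. Thus $V$ is $\Gamma$-invariant. By Lemma 1, $\partial U$ is a union of cosets $gP_\xi^\circ$. These cosets are connected, so $U$ is also a union of such cosets. Hence $VP_\xi^\circ=V$.

*The map.* By (R3), the formula
$$a(g\mathfrak p_+,g\mathfrak p_-)=\mathrm{Ad}(g)\,a$$
defines a continuous equivariant map from pairs of distinct points of $B$ to $\mathfrak l$. Each element $Y=a(\eta,\lambda)$ satisfies
$$Y\in\mathfrak p_\eta,\qquad \operatorname{tr}(\mathrm{ad}\,Y|_{\mathfrak p_\eta})=c, \tag{2}$$
where $c=\operatorname{tr}(\mathrm{ad}\,a|_{\mathfrak p_+})>0$. For $\eta\notin\Lambda$, define
$$Z(\eta)=\text{the centroid of the convex hull of }\{a(\eta,\lambda):\lambda\in\Lambda\}.$$
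The hull is compact and nonempty, and its centroid is taken with respect to Lebesgue measure on its affine span.

The hull varies continuously with $\eta$, its dimension is lower semicontinuous, and the centroid is continuous on compact convex sets of a given dimension. So $Z$ is a Borel map. The conditions (2) are affine in $Y$, so $Z(\eta)$ satisfies them. Centroids commute with linear isomorphisms, so $Z(\alpha\eta)=\mathrm{Ad}(\alpha)Z(\eta)$ whenever $\alpha\Lambda=\Lambda$.

Now put
$$T(g)=\exp\big(Z(g\xi)\big)\,g\qquad(g\in V).$$
Then $T(g)\in P_{g\xi}^\circ\, g=gP_\xi^\circ$, so $T(g)\in V$ and $T(g)\xi=g\xi$. Thus $T$ is a Borel bijection of $V$, whose inverse is obtained by replacing $Z$ with $-Z$. The equivariance of $Z$ shows that $T$ commutes with $\Gamma$.

*It multiplies volume by $e^c$.* A local section $s$ of the bundle $L\to B$, $g\mapsto g\xi$, gives coordinates $g=s(\eta)p$ with $p\in P_\xi$. Haar measure on $L$ is right invariant, so in these coordinates it is a product $d\nu(\eta)\,d\mu(p)$, where $\mu$ is a right Haar measure on $P_\xi$.

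On the fibre over $\eta$, the map $T$ is left multiplication by $h=s(\eta)^{-1}\exp(Z(\eta))\,s(\eta)\in P_\xi$. For a Borel set $E\subset P_\xi$, (2) gives
$$\mu(hE)=\mu(hEh^{-1})=\big|\det(\mathrm{Ad}\,h|_{\mathfrak p_\xi})\big|\,\mu(E)=e^c\mu(E).$$
By Fubini's theorem, $T$ multiplies Haar measure on $V$ by $e^c$.

*The quotient has finite volume.* Using (1), the substitution $g\mapsto\gamma^{-1}g$, and the fact that $T$ commutes with $\Gamma$, we get
$$
\begin{aligned}
e^{-c}\int_V\chi=\int_V\chi(Tg)\,dg
&=\sum_\gamma\int_V\chi(Tg)\,\chi(\gamma g)\,dg\\
&=\sum_\gamma\int_V\chi(\gamma^{-1}Tg)\,\chi(g)\,dg=\int_V\chi .
\end{aligned}
$$
The integral $\int_V\chi$ is finite and $c>0$, so the integral vanishes. By (1), $V$ has measure zero. ∎

For $L=\mathrm{SL}(2,\mathbb C)$ the construction is easy to picture. Send $\eta$ to $\infty$ on the Riemann sphere. Then $\Lambda$ becomes a compact subset of the plane, and $\exp Z(\eta)$ is a dilation of fixed ratio about the centroid of its convex hull.

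**Proof of the Theorem in case (c) when $\dim B\ge2$.** Since $B=L/P_\xi$ is simply connected, $P_\xi$ is connected. So the walls are exactly the sets $W(\xi,\eta)$.

By (R3), $W(\xi,\eta)$ meets $W(\xi',\eta')$ whenever $\xi\ne\xi'$ and $\eta\ne\eta'$. By Lemma 1, any two boundary walls therefore share a source or a target. It follows that all share a source or all share a target. Indeed, if two have different targets, they have a common source. Any third has a different target from one of these two, so it has that source too.

After applying inversion if necessary, all boundary walls have the same source $\xi$. If $\eta$ is one of their targets, then $W(\xi,\eta)$ misses $U$, which means $\eta\notin U\xi$. The nonempty open set $U\xi$ is therefore disjoint from $\Lambda$. This contradicts Proposition 2. ∎

## 4. The flat cases

**Proof of the Theorem in cases (a) and (b).** By Lemma 1, the boundary walls are pairwise disjoint complex affine hyperplanes. So they are fibres of a single surjective complex affine map $\pi:\mathbb C^n\to\mathbb C$, and the action of $\Gamma$ descends to a complex affine action on $\mathbb C$. The invariant open set $\Omega=\pi(U)$ is neither empty nor all of $\mathbb C$. Let $S\subset\mathrm{Aff}(\mathbb C)$ be its stabiliser, a closed subgroup.

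*An invariant affine subspace.* The distance to $\mathbb C\setminus\Omega$ has a positive lower bound on $\pi(F)$ but not on $\Omega=S\,\pi(F)$. So $S$ contains a non-isometry. After inverting it if necessary and moving the origin to its fixed point, we have an element $h(z)=\tau z$ of $S$ with $0<|\tau|<1$.

Let $\Delta=\{b\in\mathbb C:\Omega+b=\Omega\}$. This closed subgroup of $\mathbb C$ is invariant under the linear parts of elements of $S$. If $g(z)=uz+b$ belongs to $S$, then
$$h^jgh^{-j}(z)=uz+\tau^jb\longrightarrow uz .$$
Hence $z\mapsto uz$ belongs to $S$, and so $b\in\Delta$. Thus $S$ preserves the real span $E$ of $\Delta$.

If $E=\mathbb C$, every point would lie within some fixed distance $r$ of $\Delta$. Since $\Delta=\tau^j\Delta$, every point would lie within $|\tau|^jr$ of $\Delta$ for all $j$. This would give $\Delta=\mathbb C$ and $\Omega=\mathbb C$, which is false. So $\pi^{-1}(E)$ is a proper $\Gamma$-invariant real affine subspace.

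*The volume vanishes* (Goldman–Hirsch). Choose $p\in\pi^{-1}(E)$ and set
$$f(x)=\sum_\gamma\chi(\gamma^{-1}x)\,\gamma(p).$$
By (1), $f$ is a smooth equivariant map from $U$ to $\pi^{-1}(E)$. The standard real volume form $\omega$ of $\mathbb C^n$ is $G$-invariant, and $f^*\omega=0$ for dimension reasons.

The straight-line homotopy from $f$ to the inclusion $U\subset\mathbb C^n$ is equivariant. The homotopy formula therefore gives $\omega=d\theta$ on $U$ for a $\Gamma$-invariant form $\theta$. This contradicts Stokes' theorem on the compact quotient. Explicitly, and whether or not the action is free,
$$
\begin{aligned}
0<\int_U\chi\,\omega=-\int_U d\chi\wedge\theta
&=-\sum_\gamma\int_U(\chi\circ\gamma)\,d\chi\wedge\theta\\
&=-\int_U\chi\;d\Big(\sum_\gamma\chi\circ\gamma^{-1}\Big)\wedge\theta=0 .
\end{aligned}
$$
∎

## 5. When $B$ is a circle

It remains to treat case (c) when $\mathfrak l$ is the sum of $\mathfrak{sl}_2(\mathbb R)$ and a compact ideal. Here $P_\xi$ may be disconnected.

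Replace $L$ by its universal cover $\widetilde{\mathrm{SL}_2(\mathbb R)}\times C$, with $C$ compact, replace $U$ by its preimage, and replace $\Gamma$ by the group of all lifts of its elements. Then replace $U$ by one connected component and $\Gamma$ by the stabiliser of that component. The action is still properly discontinuous and cocompact, and still $U\neq L$.

*There are at most two boundary walls.* Let $R\cong\mathbb R$ be the preimage of $\mathrm{SO}(2)$ in the first factor. By the Iwasawa decomposition, multiplication $R\times P_\xi^\circ\to L$ is a diffeomorphism for every $\xi$. Thus each wall meets $R$ in one point $r$, and separates $L$ into two open sides containing the two half-lines of $R\setminus\{r\}$.

Suppose three boundary walls meet $R$ at $r_1<r_2<r_3$. Since $r_1,r_3\in\partial U$, the set $U$ meets both sides of the middle wall. This is impossible, because $U$ is connected and misses that wall.

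*Conclusion.* Suppose the boundary walls all share a source or all share a target. After inversion if necessary, Proposition 2 puts the nonempty open set $U\xi$ inside a finite subset of the circle, which is absurd.

So there are exactly two boundary walls, with sources $\xi\ne\xi'$ and targets $\eta\ne\eta'$. Passing to a subgroup of index at most two, assume that $\Gamma$ preserves each of them.

Identify $B$ with $\mathbb P^1(\mathbb R)$. Choose two bases of $\mathbb R^2$ of determinant one, the first along $(\xi,\xi')$ and the second along $(\eta,\eta')$. For $g\in L$, let $(g_{ij})$ be the matrix of its image in $\mathrm{SL}_2(\mathbb R)$, using the first basis in the domain and the second in the range. Then $\Gamma$ acts on these matrices by left and right multiplication by diagonal matrices of determinant one. Hence
$$\varphi(g)=g_{12}g_{21}=g_{11}g_{22}-1$$
is $\Gamma$-invariant, and by cocompactness it attains a maximum on the open set $U$.

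But $\varphi$ has no local maximum. Where $g_{11}\ne0$, the entries $(g_{11},g_{12},g_{21})$ are local coordinates on $\mathrm{SL}_2(\mathbb R)$. Where $g_{12}\ne0$, the entries $(g_{11},g_{12},g_{22})$ are local coordinates. In either chart, $\varphi$ is a product of two distinct coordinates up to an additive constant, and such a function has no local maximum. Since $L\to\mathrm{SL}_2(\mathbb R)$ is open, this is a contradiction. The proof of the Theorem is complete. ∎

## References

[C] Y. Carrière, *Autour de la conjecture de L. Markus sur les variétés affines*, Invent. Math. 95 (1989), 615–628.

[DGH1] F. Diaf, B. Galiay and M. Hanounah, *Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature (2,2)*, arXiv:2601.01276 (2026).

[DGH2] F. Diaf, B. Galiay and M. Hanounah, *On divisible domains of the flat affine space with parallel volume*, arXiv:2611.19331 (2026).

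[GH] W. Goldman and M. W. Hirsch, *The radiance obstruction and parallel forms on affine manifolds*, Trans. Amer. Math. Soc. 286 (1984), 629–649.

[Kl] B. Klingler, *Complétude des variétés lorentziennes à courbure constante*, Math. Ann. 306 (1996), 353–370.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Progress in Mathematics 140, Birkhäuser, 2002.

[T] N. Tholozan, *Sur la complétude de certaines variétés pseudo-riemanniennes localement symétriques*, Ann. Inst. Fourier 65 (2015), no. 5, 1921–1952. Numbering and comparisons refer to arXiv:1307.3315.
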